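\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\limone}{\varprojlim\nolimits^1}
\newenvironment{stmt}[1]{\par\bigskip\noindent{\bf #1.}\ \itshape}{\par\bigskip}
\newenvironment{prf}[1][Proof]{\par\smallskip\noindent{\bf #1.}\ }{\quad$\Box$\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{On the domains of phantom maps with infinite Gray index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iriye disproved the Gray index conjecture by finding an essential phantom map of infinite Gray index from $\CP$ to a loop space of finite type. We characterize all finite type domains $X$ which admit an essential phantom map of infinite Gray index to a finite type target. The criterion is stated in terms of self-maps of $\Sigma X$. When the targets are $r$-fold loop spaces, $1\leq r\leq\infty$, we obtain a criterion in rational cohomology.

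It follows that the conjecture fails for the classifying space of every compact Lie group of positive dimension, even with infinite loop spaces as targets, and that its $p$-local form fails at every prime $p$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We work with pointed spaces having the homotopy type of CW-complexes, and we identify a pointed map with its homotopy class. Homology and cohomology have rational coefficients unless others are shown.

A map $X\to Y$ is {\it phantom} if it is null on every skeleton $X_n$. It then factors through $X/X_n$ for every $n$, and it has {\it infinite Gray index} if each of the maps $X/X_n\to Y$ can again be taken to be phantom. Let $\Ph(X,Y)$ be the set of phantom maps and $\Ph^{\infty}(X,Y)$ the subset of those with infinite Gray index. The index originates in \cite{G} and was developed in \cite{Gh,Le,LS,MS}. For general background see \cite{Mc}.

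By a {\it finite type domain} we mean a connected space with finitely generated integral homology in each degree. A {\it finite type target} is a space with finitely generated homotopy groups. The Gray index conjecture, which arose from \cite{LS,MS}, asserted that $\Ph^{\infty}(X,Y)=*$ for such $X$ and $Y$. We say that {\it the conjecture holds for $X$} if $\Ph^{\infty}(X,Y)=*$ for every finite type target $Y$. The following results on the role of $X$ are known.

\begin{stmt}{Theorem 1.1}
\begin{enumerate}
\item[(i)] A finite type domain $X$ satisfies $\Ph(X,Y)=*$ for all finite type targets $Y$ if and only if there is a rational equivalence from $\Sigma X$ to a bouquet of spheres {\rm (McGibbon and Roitberg \cite{MR})}.
\item[(ii)] If $X$ and $Y$ are nilpotent of finite type and $H_*(X)$ is finite dimensional, then $\Ph^{\infty}(X,Y)=*$ {\rm (McGibbon and Strom \cite{MS})}.
\item[(iii)] $\Ph^{\infty}(\CP,\Omega Y)\neq *$ for some $3$-connected finite type target $Y$ {\rm (Iriye \cite{I})}.
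\end{enumerate}
\end{stmt}

The other vanishing results of \cite{Gh,I,Le,MS} put conditions on the target or on the pair. Iriye's proof of (iii) uses the description, up to homology, of all self-maps of $\Sigma^2\CP$. Our purpose is to determine exactly which spaces can replace $\CP$, and so to obtain the analogue of (i) for $\Ph^{\infty}$.

Let $W$ be a suspension, $Z$ a simply connected space and $Z_{(0)}$ its rationalization. We call $\gamma:W\to Z_{(0)}$ {\it approximable} if, for every $k$, some positive power of $\gamma$ in the group $[W,Z_{(0)}]$ agrees on the $k$-skeleton with the rationalization of a map $W\to Z$.

\begin{stmt}{Theorem 1.2}
The following conditions on a finite type domain $X$ are equivalent.
\begin{enumerate}
\item[(i)] $\Ph^{\infty}(X,Y)=*$ for every finite type target $Y$.
\item[(ii)] For every $n$ there are a self-map $f$ of $\Sigma X$, bijective on $H_{\leq n}(\Sigma X)$, and an integer $m$ with the following property. If $S$ is a simply connected bouquet of spheres of finite type and $\varphi:\Sigma X\to(\Sigma X\vee S)_{(0)}$ agrees with the inclusion on the $m$-skeleton, then $\varphi\circ f$ is approximable.
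\end{enumerate}
\end{stmt}

Often the criterion can be read off from cohomology. Let $W$ be a suspension or a spectrum. A class in $H^d(W)$ is {\it cospherical} if it lies in the image of $u^*:H^d(S^d)\to H^d(W)$ for some $u:W\to S^d$. Consider the following condition.

\begin{enumerate}
\item[(H)] {\it For every $n$ there is a self-map $f$ of $W$ such that $f^*$ is bijective on $H^{\leq n}(W)$ and $f^*H^d(W)$ consists of cospherical classes for all large $d$.}
\end{enumerate}

\begin{stmt}{Theorem 1.3}
Let $X$ be a finite type domain. If the conjecture holds for $X$, then $\Sigma X$ satisfies {\rm (H)}. The converse is true if $H^*(X)$ has finite cup length.
\end{stmt}

For loop space targets, as in Iriye's theorem, no hypothesis on cup length is needed.

\begin{stmt}{Corollary 1.4}
Let $X$ be a finite type domain and $r\geq1$. There is a finite type target $Y$ with $\Ph^{\infty}(X,\Omega^rY)\neq*$ if and only if $\Sigma^{r+1}X$ does not satisfy {\rm (H)}.
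\end{stmt}

The same is true for $r=\infty$, where we also treat one prime at a time. For a $p$-local spectrum, cospherical classes are defined by maps to $p$-local spheres.

\begin{stmt}{Theorem 1.5}
Let $X$ be a finite type domain and let $\Bbbk$ be $\Z$ or $\Z_{(p)}$. There is an infinite loop space $Y$, whose homotopy groups are finitely generated $\Bbbk$-modules, with $\Ph^{\infty}(X,Y)\neq*$ if and only if the $\Bbbk$-localization of $\Sigma^{\infty}X$ does not satisfy {\rm (H)}.
\end{stmt}

\begin{stmt}{Corollary 1.6}
Let $X$ be a finite type domain and $g:\CP\to X$ a map.
\begin{enumerate}
\item[(i)] If $g$ is nonzero in reduced rational cohomology, then $\Ph^{\infty}(X,Y)\neq*$ for some infinite loop space $Y$ of finite type.
\item[(ii)] If $g$ is nonzero in reduced complex $K$-theory, then for every prime $p$ we have $\Ph^{\infty}(X,Y)\neq*$ for some infinite loop space $Y$ of finite type over $\Z_{(p)}$.
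\end{enumerate}
Part {\rm (i)} applies to $K(\Z,2d)$ for all $d\geq1$. Both parts apply to $BG$ for every compact Lie group $G$ of positive dimension.
\end{stmt}

Theorem 1.2 also yields positive results. If all classes of large degree in $H^*(\Sigma X)$ are cospherical, then (ii) holds with $f$ the identity, by Lemma 2.2(v) below. This covers the domains in both Theorem 1.1(i) and (ii). If $\Sigma X$ is a bouquet of spaces with finite dimensional rational homology, as for $X=\Omega\Sigma K(\Z,3)$, then (ii) holds with $f$ a projection onto finitely many summands. We do not know whether the hypothesis on cup length can be removed from Theorem 1.3.

All the proofs use towers of groups. Let $Y^{(k)}$ be the $k$-th Postnikov section of $Y$ and put $G_k(Y)=[\Sigma X,Y^{(k+1)}]$. This group is the image of $[\Sigma X_{k+1},Y]\to[\Sigma X_k,Y]$. For a tower of sets $\{T_k\}$ put $T_k^{(\infty)}=\bigcap_l\mathrm{Im}(T_l\to T_k)$. We start from the bijection of L\^e Minh H\`a \cite{Le},
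\begin{equation}\label{le}
\Ph^{\infty}(X,Y)\cong\limone G_k(Y)^{(\infty)}.
\end{equation}
It requires no finiteness hypothesis. Indeed, view an element of $\Ph(X,Y)\cong\limone G_k(Y)$ as a tower of torsors $\{T_k\}$. By \cite{LS} (see \cite[Theorem 2.12]{Gh}) it has infinite Gray index exactly when all the $T_k^{(\infty)}$ are nonempty, and these sets then form a tower of torsors under the $G_k(Y)^{(\infty)}$.

We need two further facts. A short exact sequence of towers of groups $K\to G\to H$ gives an exact sequence of pointed sets
\[
\limone K\to\limone G\to\limone H\to*,
\]
see \cite{BK}. A tower of countable groups has trivial $\limone$ if and only if it is Mittag-Leffler \cite[Theorem 2]{MM}.

\section{Proof of Theorem 1.2}

Fix a finite type domain $X$, and put $W=\Sigma X$ and $V=\tilde H_*(X)$. The groups $G_k(Y)$ depend only on the universal cover of $Y$, so in Sections 2 and 3 a {\it target} is a simply connected finite type target. Linear maps preserve degrees.

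We first recall the standard description of rational maps out of a suspension (cf.\ \cite{Sc}). Let $L(Y)=\pi_*(\Omega Y)\otimes\Q$, the Lie algebra of primitives in $H_*(\Omega Y)$. Maps $X\to\Omega Y_{(0)}$ correspond to coalgebra maps $H_*(X)\to H_*(\Omega Y)$. Taking logarithms with respect to convolution, we identify $[W,Y_{(0)}]$ with the vector space
\[
R(Y)=\Hom(V,L(Y)).
\]
The group law is given by the Baker--Campbell--Hausdorff formula, so the $s$-th power of $\gamma$ is $s\gamma$. Let $\gamma_{\leq k}$ be the image of $\gamma$ in the quotient group $R_k(Y)=\Hom(V_{\leq k},L(Y))$. Two elements with the same image are said to agree {\it through degree $k$}; equivalently, they agree on $\Sigma X_k$. The group $G_k(Y)$ is finitely generated nilpotent, and $G_k(Y)\to R_k(Y)$ is its rationalization \cite{HMR}. In particular this map has finite kernel.

For a finite type domain $A$, the logarithm of the identity of $\Sigma A$ embeds $\tilde H_*(A)$ in $L(\Sigma A)$ as a space of free generators. We regard this embedding as an inclusion. A rational map out of $\Sigma A$ is then the restriction to $\tilde H_*(A)$ of the Lie homomorphism it induces. Hence a composite $\varphi\circ\gamma$ is linear in $\gamma$ and, in each degree, polynomial in $\varphi$. The component of $\gamma\in R(\Sigma A)$ of bracket length one is the induced map in homology,
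\[
\gamma_*:V\to\tilde H_*(A),
\]
which we regard as another element of $R(\Sigma A)$. If $\gamma$ is a suspension, then $\gamma=\gamma_*$. The identity of $W$ is written $1$, and $f^r$ denotes the $r$-fold composite of a self-map $f$.

Let $H$ be a finitely generated subgroup of $R_k(Y)$. The rational multiples of its elements form a subgroup $\Q H$ which is also a linear subspace. Malcev coordinates give a polynomial bijection $\Q H\to\Q^d$ carrying $H$ onto $\Z^d$ (see \cite{Ha}). A polynomial map $q:\Q\to R_k(Y)$ therefore has the following properties.
\begin{enumerate}
\item[(P1)] If $q(t)\in\Q H$ for infinitely many $t$, then all values and all coefficients of $q$ lie in $\Q H$.
\item[(P2)] If $q(\Q)\subset\Q H$ and $q(0)\in H$, then $q(c)\in H$ for some integer $c\geq1$.
\item[(P3)] If $q(\Q)\subset\Q H$, then there is an integer $s\geq1$ such that $sq(t)\in H$ for all $t\in\Z$.
\end{enumerate}
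For (P2) and (P3), clear the denominators in the Malcev coordinates of $q(t)$ and $sq(t)$. The latter are polynomials in $s,t$ which reduce to integer constants at $s=0$.

For $l\geq k$ we define finitely generated subgroups of $R_k(Y)$ by
\begin{gather*}
I_k^l(Y)=\mathrm{Im}(G_l(Y)\to R_k(Y)),\qquad \Gamma_k(Y)=\bigcap_l I_k^l(Y),\\
\Theta_k(Y)=\mathrm{Im}([W,Y]\to R_k(Y))\subset\Gamma_k(Y).
\end{gather*}
Thus $\gamma\in R(Y)$ is approximable if and only if $\gamma_{\leq k}\in\Q\Theta_k(Y)$ for all $k$, and the approximable elements form a linear subspace. We call $\gamma$ {\it realizable} if it comes from a map $W\to Y$.

\begin{stmt}{Lemma 2.1}
Let $Y$ be a target.
\begin{enumerate}
\item[(i)] If $\gamma\in R(Y)$ and $\gamma_{\leq k}\in I_k^k(Y)$ for all $k$, then $\gamma$ is realizable.
\item[(ii)] $\Ph^{\infty}(X,Y)=*$ if and only if $\{\Gamma_k(Y)\}$ is Mittag-Leffler. In that case, for each $n$, the group $\Gamma_k(Y)$ maps into $\Theta_n(Y)$ for all large $k$.
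\end{enumerate}
\end{stmt}

\begin{prf}
(i) The preimages of the $\gamma_{\leq k}$ in $G_k(Y)$ form a tower of nonempty finite sets. Its limit is nonempty, and $[W,Y]\to\varprojlim G_k(Y)$ is onto.

(ii) The preimage in $G_k(Y)$ of an element of $\Gamma_k(Y)$ is finite and meets the image of every $G_l(Y)$. Hence $G_k(Y)^{(\infty)}\to\Gamma_k(Y)$ is onto with finite kernel. Towers of finite groups have trivial $\limone$, so the first assertion follows from \eqref{le} and the two facts after it. In a Mittag-Leffler tower, the image of $\Gamma_k(Y)$ in $\Gamma_n(Y)$ is, for large $k$, the image of the inverse limit. Elements of the limit are realizable by (i).
\end{prf}

Let $D_j\subset V_j$ be the intersection of the kernels of $u_*$ for all $u:W\to S^{j+1}$, and let $D=\bigoplus_jD_j$. Every self-map of $W$ preserves $D$.

\begin{stmt}{Lemma 2.2}
Let $f$ be a self-map of $W$.
\begin{enumerate}
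\item[(i)] If $\gamma\in\Q\Theta_k(Y)$, then $\gamma\circ f\in\Q\Theta_k(Y)$, and $g\circ\gamma\in\Q\Theta_k(Z)$ for every map of targets $g:Y\to Z$.
\item[(ii)] If $\gamma\in R(\Sigma A)$ is approximable, so is $\gamma_*$. If moreover $A$ is a bouquet of spheres, then $\gamma_*(D)=0$.
\item[(iii)] Every element of $R(Y)$ which vanishes on $D$ is approximable.
\item[(iv)] If $f_*$ is bijective on $V_{\leq n}$, then $f\circ f'=N\cdot1$ through degree $n$ for some self-map $f'$ and some integer $N\geq1$.
\item[(v)] Let $m\leq k$ and suppose that $f_*(D_j)=0$ for $m<j\leq k$. If $\varphi\in R(Y)$ and $\varphi_{\leq m}\in\Q\Theta_m(Y)$, then $(\varphi\circ f^{k-m})_{\leq k}\in\Q\Theta_k(Y)$.
\end{enumerate}
\end{stmt}

\begin{prf}
(i) For $\gamma_0\in\Theta_k(Y)$, the polynomial $(s\gamma_0)\circ f$ lies in $\Theta_k(Y)$ for all $s\in\Z$, so (P1) applies. The second assertion follows from linearity.

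(ii) Let $\gamma_r$ be the component of $\gamma$ of bracket length $r$. Composing $\gamma$ with the self-map $s\cdot1$ of $\Sigma A$ shows that $\sum_rs^r\gamma_r$ is approximable for all $s\in\Z$. By (P1), so is $\gamma_1=\gamma_*$. The second assertion holds for realizable $\gamma$ by the definition of $D$, and hence in general by linearity.

(iii) Through any given degree, such an element is a linear combination of elements $\alpha\circ u_*$, with $u:W\to S^{j+1}$ and $\alpha:S^{j+1}\to Y$. These are approximable by (i) and (ii).

(iv) The map $f$ is bijective on $L(W)$ in degrees $\leq n$. So $\gamma\mapsto f\circ\gamma$ is an injective linear endomorphism of the finite dimensional space $\Q\Theta_n(W)$, and its image contains $1$.

(v) By induction it suffices to show, for $m<j\leq k$, that $\varphi_{\leq j-1}\in\Q\Theta_{j-1}(Y)$ implies $(\varphi\circ f)_{\leq j}\in\Q\Theta_j(Y)$. Choose an approximable $\psi$ which agrees with $\varphi$ through degree $j-1$. The Lie homomorphisms $\varphi$ and $\psi$ also agree on the decomposable elements of degree $j$. Hence $\varphi\circ f-\psi\circ f$ is zero below degree $j$ and equals $(\varphi-\psi)\circ f_*$ on $V_j$. It vanishes on $D_{\leq j}$, and we conclude by (i) and (iii).
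\end{prf}

The rest of the proof depends on the following data. Let $A$ be a finite type domain, $T$ a connected bouquet of spheres of finite type, and $\delta:\tilde H_*(A)\to\tilde H_*(T)$ a linear map. Put $B=\Sigma A\vee\Sigma T$, with inclusion $\iota:\Sigma A\to B$ and projection $\pr:B\to\Sigma A$. For $t\in\Q$ define endomorphisms of the Lie algebra $L(B)$ by
\[
\theta_t(a)=a+t\delta(a),\quad\theta_t(b)=b,\qquad \mu_t(a)=a,\quad\mu_t(b)=tb,
\]
where $a\in\tilde H_*(A)$ and $b\in\tilde H_*(T)$. Then $\theta_s\circ\theta_t=\theta_{s+t}$ and $\pr\circ\theta_t=\pr$. For $t\in\Z$, the map $\mu_t$ is induced by a self-map of $B$.

In the main example $A=X$. Fix $m$ and a homogeneous basis of $V_{>m}$, and let $T$ have one sphere, with fundamental class $v'$ of the same degree, for each basis element $v$. Put $\delta(v)=v'$ and $\delta(V_{\leq m})=0$. In this case we write $B_m$ for $B$ and put
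\[
\tau=\theta_1\circ\iota\in R(B_m).
\]

\begin{stmt}{Proposition 2.3}
Suppose that for every $n$ there are integers $m\geq n$ and $N\geq1$ with the following property: for each $k\geq m$ some self-map $h$ of $W$ equals $N\cdot1$ through degree $n$ and satisfies $(\tau\circ h)_{\leq k}\in\Q\Theta_k(B_m)$. Then the conjecture holds for $X$.
\end{stmt}

\begin{prf}
Let $Y$ be a target, fix $n$, and let $\Delta$ be the image of $\Gamma_m(Y)$ in $\Gamma_n(Y)$. We show that for each $k\geq m$ the image of $\Gamma_k(Y)$ contains the $N$-th power of every element of $\Delta$. These powers generate a subgroup of finite index in the finitely generated nilpotent group $\Delta$. As in \cite[Section 3]{I}, the images then stabilize, and Lemma 2.1 applies.

Fix $k$ and the corresponding $h$. Since $\theta_t\circ\iota\circ h=\mu_t\circ\tau\circ h$, the polynomial $(\theta_t\circ\iota\circ h)_{\leq k}$ takes values in $\Q\Theta_k(B_m)$, by (P1). Its value at $0$ lies in $\Theta_k(B_m)$. By (P2) there are an integer $c\geq1$ and a map $F:W\to B_m$ which agrees with $\theta_c\circ\iota\circ h$ through degree $k$.

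Let $\gamma\in\Gamma_m(Y)$, and for each $l\geq k$ choose $g_l\in G_l(Y)$ mapping to $\gamma$. Let $\Pi$ be the image of $\pi_*(\Omega Y)$ in $L(Y)$. For each basis element $v$ of degree at most $k$, some positive multiple $dv$ comes from $\pi_*(\Omega W)$, so $g_l(v)\in d^{-1}\Pi$ for all $l$. The group $d^{-1}\Pi/c\Pi$ is finite in each degree. Hence we may restrict $l$ to an infinite set on which all these $g_l(v)$ are constant modulo $c\Pi$.

Let $\varphi\in R_k(Y)$ be the image of one of the remaining $g_l$. For each remaining $l$ we can choose $\alpha_l:\Sigma T\to Y^{(l+1)}$ such that
\[
g_l(v)+c\,\alpha_l(v')=\varphi(v)
\]
for all basis elements $v$ with $m<\deg v\leq k$. On $V_{\leq m}$ we already have $g_l=\gamma=\varphi$. Therefore the element $(g_l,\alpha_l)\circ F$ of $G_l(Y)$ maps to $\varphi\circ h\in R_k(Y)$. This holds for infinitely many $l$, so $\varphi\circ h\in\Gamma_k(Y)$. Through degree $n$ it equals $N\gamma$.
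\end{prf}

For the converse we need suitable targets. They are obtained by regluing the Postnikov tower of $B$, as in Wilkerson's classification of spaces of the same $n$-type \cite{W}. We choose the gluing maps by a diagonal argument.

\begin{stmt}{Proposition 2.4}
For any $A$, $T$ and $\delta$ there are a target $Y$ and an identification $L(Y)=L(B)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $k$,
\[
\Q\Gamma_k(Y)=\{\gamma\in R_k(B)\mid\theta_t\circ\gamma\in\Q\Gamma_k(B)\text{ for all }t\in\Q\}.
\]
\item[(ii)] If $\rho\in R(Y)$ is realizable, then so is $\pr\circ\rho\in R(\Sigma A)$.
\end{enumerate}
\end{stmt}

\begin{prf}
We first find, for each $l\geq1$, an integer $c_l\geq1$ and a self-equivalence $\psi_l$ of $B^{(l+1)}$ inducing $\theta_{c_l}$. The opening remarks of this section apply with $A\vee T$ in place of $X$, that is, to the group $[B,B^{(l+1)}]$. Let $e$ be the canonical map in this group, and let $M\geq1$ annihilate the torsion of $H_{\leq l+1}(B;\Z)$. Apply (P2) to the polynomial $\frac1M(e^{-1}\theta_t)$, where the product and inverse are taken in the rationalized group. We obtain $c_l$ and $z\in[B,B^{(l+1)}]$ such that the product $ez^M$ in this group rationalizes to $\theta_{c_l}$.

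Let $\psi_l$ be the corresponding self-map of $B^{(l+1)}$. On integral homology in degrees $\leq l+1$ it induces $1+Mz_*$. This map is the identity on the torsion subgroup and is unipotent on the quotient, so it is bijective. By Whitehead's theorem $\psi_l$ is onto on all homotopy groups. These are finitely generated abelian groups, so $\psi_l$ is an equivalence.

Let $t_1,t_2,\ldots$ be integers with $t_{l+1}\equiv t_l\pmod{c_l}$. Let $Y$ be a CW model of the homotopy limit of the tower with structure maps
\[
B^{(l+2)}\longrightarrow B^{(l+1)}\xrightarrow{\ \psi_l^{(t_l-t_{l+1})/c_l}\ }B^{(l+1)}.
\]
The projection $Y\to B^{(l+1)}$ is a Postnikov section, so $Y$ is a target. We identify $L(Y)$ with $L(B)$ so that this projection induces $\theta_{t_l}$ in degrees $\leq l$, for every $l$. Then
\begin{equation}\label{twist}
I_k^l(Y)=\{\gamma\in R_k(B)\mid\theta_{t_l}\circ\gamma\in I_k^l(B)\}.
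\end{equation}
Assertion (ii) follows from \eqref{twist}, the equation $\pr\circ\theta_t=\pr$ and Lemma 2.1(i). If $\gamma$ lies in the right side of (i), then (P3) gives $s\geq1$ with $\theta_t\circ(s\gamma)\in\Gamma_k(B)$ for all $t\in\Z$. Hence $s\gamma\in\Gamma_k(Y)$ by \eqref{twist}.

To get the other inclusion we choose the $t_l$ as follows. Enumerate the countably many pairs $(k,\gamma)$ with $\gamma\in R_k(B)$, and start with $t_1=0$. Suppose that $t_1,\ldots,t_l$ have been chosen and that $(k,\gamma)$ is the next pair. If $\theta_t\circ\gamma\in\Gamma_k(B)$ for all $t\in t_l+c_l\Z$, put $t_{l+1}=t_l$. Otherwise there are $t\in t_l+c_l\Z$ and $l'>\max(k,l)$ with $\theta_t\circ\gamma\notin I_k^{l'}(B)$, and we put $t_{l+1}=\cdots=t_{l'}=t$.

In the second case $\gamma\notin\Gamma_k(Y)$ by \eqref{twist}. So every $\gamma\in\Gamma_k(Y)$ falls under the first case, and it belongs to the right side of (i) by (P1).
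\end{prf}

\begin{stmt}{Proposition 2.5}
Assume that the conjecture holds for $X$, and let $A$, $T$, $\delta$ be arbitrary. Let $\gamma\in R_n(\Sigma A)$. Suppose that for all large $k$ it has an extension $\gamma^{[k]}\in R_k(\Sigma A)$ with $\theta_t\circ\iota\circ\gamma^{[k]}\in\Q\Theta_k(B)$ for all $t\in\Q$. Then there is a map $h:W\to\Sigma A$, equal through degree $n$ to a positive integer multiple of $\gamma$, such that $\theta_1\circ\iota\circ h$ is approximable. In particular $\delta\circ h_*$ vanishes on $D$.
\end{stmt}

\begin{prf}
Let $Y$ be as in Proposition 2.4. Then $\iota\circ\gamma^{[k]}\in\Q\Gamma_k(Y)$ for all large $k$. By Lemma 2.1(ii) there is a map $\rho:W\to Y$ which equals a positive integer multiple of $\iota\circ\gamma$ through degree $n$. Let $h$ realize $\pr\circ\rho$.

By Proposition 2.4(i) we have $(\theta_t\circ\rho)_{\leq k}\in\Q\Gamma_k(B)$ for all $k$ and $t$. Lemma 2.1(ii), now for the target $B$, shows that $\theta_t\circ\rho\in R(B)$ is approximable for all $t\in\Q$. Define an endomorphism $\nu_s$ of $L(B)$ by $\nu_s(a)=a+\delta(a)$ and $\nu_s(b)=sb$. For nonzero integers $s$ we have $\nu_s=\mu_s\circ\theta_{1/s}$, so $\nu_s\circ\rho$ is approximable. By (P1) the same is true of
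\[
\nu_0\circ\rho=\theta_1\circ\iota\circ\pr\circ\rho=\theta_1\circ\iota\circ h.
\]
Its composite with the projection $B\to\Sigma T$ induces $\delta\circ h_*$ in homology. The last assertion follows from Lemma 2.2(ii).
\end{prf}

We use Proposition 2.5 twice. The first application produces self-maps which kill $D$ in arbitrarily long ranges of degrees.

\begin{stmt}{Lemma 2.6}
Assume that the conjecture holds for $X$. For every $n$ there is $m\geq n$ such that, for each $k\geq m$, some self-map of $W$ is bijective on $V_{\leq n}$ and zero on $D_j$ for $m<j\leq k$.
\end{stmt}

\begin{prf}
Suppose that this fails for $n$. Then $V_{\leq n}\neq0$, and there are integers $n=m_0<m_1<\cdots$ such that, for each $i\geq1$, no self-map is both bijective on $V_{\leq n}$ and zero on $D_j$ for $m_{i-1}<j\leq m_i$.

Let $\Lambda_j\subset V_j$ be the image of $H_j(X;\Z)$. Let $\mathcal E$ be the additive group of those endomorphisms $f_*$ of $V$ which are induced by self-maps and act on $V_{\leq n}$ as a scalar $\chi(f_*)\in\Z$. Consider the restriction
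\[
r_i:\mathcal E\to P_i=\bigoplus_{m_{i-1}<j\leq m_i}\Hom(D_j\cap\Lambda_j,\Lambda_j).
\]
By the choice of the $m_i$, the homomorphism $\chi$ vanishes on the kernel of $r_i$. Let $e_i\geq1$ annihilate the torsion of $P_i/r_i(\mathcal E)$, and put $M_i=e_i\cdot i!$. If $r_i(f_*)=M_iy$ with $y\in P_i$, then $e_iy\in r_i(\mathcal E)$. Consequently
\begin{equation}\label{div}
r_i(f_*)\in M_iP_i\quad\Longrightarrow\quad i!\text{ divides }\chi(f_*).
\end{equation}
Write $M(j)=M_i$ for $m_{i-1}<j\leq m_i$.

For $j>n$ let $K_j=K(\Lambda_j,j)$, and let $\kappa_j:X\to K_j$ induce the projection $H_j(X;\Z)\to\Lambda_j$. Put $A=X\vee\bigvee_{j>n}K_j$. Let $T$ be a bouquet of spheres with an isomorphism $v\mapsto v'$ from $V_{>n}$ to $\tilde H_*(T)$. For $j>n$ define
\[
\delta(v)=v'\ \text{ on }H_j(X)=V_j,\qquad\delta(v)=-M(j)v'\ \text{ on }H_j(K_j)=V_j,
\]
and let $\delta$ be zero on $V_{\leq n}$ and on $H_{>j}(K_j)$.

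Let $\gamma:V\to\tilde H_*(A)$ be the sum of the inclusion and $\sum_{j>n}M(j)^{-1}(\kappa_j)_*$. Through any degree this is a linear combination of suspensions, so $\gamma\in R(\Sigma A)$ is approximable. Also $\delta\circ\gamma=0$, whence $\theta_t\circ\iota\circ\gamma=\iota\circ\gamma$ for all $t$. Proposition 2.5 gives $h:W\to\Sigma A$, equal to $N\gamma$ through degree $n$ for some $N\geq1$, with $\delta h_*(D)=0$.

Let $f$ be the composite of $h$ with the projection $\Sigma A\to W$. Then $f_*\in\mathcal E$ and $\chi(f_*)=N$. For $j>n$ and $v\in D_j\cap\Lambda_j$, the component $w$ of $h_*(v)$ in $H_j(K_j)$ lies in $\Lambda_j$. The equation $\delta h_*(v)=0$ says that $f_*(v)=M(j)w$. By \eqref{div}, $N$ is divisible by every $i!$, which is a contradiction.
\end{prf}

\begin{prf}[Proof of Theorem 1.2]
Assume (ii) and fix $n$. There are $f$ and $m$ such that $f_*$ is bijective on $V_{\leq n}$ and $\tau\circ f\in R(B_m)$ is approximable. We may take $m\geq n$, because the integer in (ii) can be increased. By Lemma 2.2(iv) and (i), a map $h=f\circ f'$ satisfies the hypothesis of Proposition 2.3 for all $k$. This proves (i).

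Assume (i), fix $n$, and take $m$ from Lemma 2.6. For $k\geq m$ let $f_k$ be the self-map given there. By Lemma 2.2(iv) there are $f_k'$ and $N_k\geq1$ such that
\[
\gamma^{[k]}=N_k^{-1}\,(f_k^{\,k-m}\circ f_k')_{\leq k}
\]
equals $1$ through degree $n$. The element $\theta_t\circ\iota\in R(B_m)$ agrees with $\iota$ through degree $m$. Hence $\theta_t\circ\iota\circ\gamma^{[k]}\in\Q\Theta_k(B_m)$ by Lemma 2.2(v) and (i). Proposition 2.5 now gives a self-map $f$ of $W$, equal to a positive multiple of $1$ through degree $n$, such that
\begin{equation}\label{good}
\tau\circ f\text{ is approximable and }f_*(D_j)=0\text{ for }j>m.
\end{equation}

Let $\varphi\in R(W\vee S)$ agree with the inclusion through degree $m$. Define $\varphi_t:L(B_m)\to L(W\vee S)$ by $v\mapsto v$ and $v'\mapsto t(\varphi(v)-v)$. For given $k$ and all sufficiently divisible integers $t$, this homomorphism is induced through degree $k$ by a map $B_m\to W\vee S$. By (P1), $\varphi_t\circ\tau\circ f$ is approximable for all $t$. Since $\varphi_1\circ\tau=\varphi$, we obtain (ii).
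\end{prf}

\section{Proof of Theorem 1.3 and Corollary 1.4}

Maps $W\to S^{j+1}$ can be added, so the cospherical classes in $H^{j+1}(W)$ form a subspace, namely the annihilator of $D_j$. Thus (H) says that for every $n$ some self-map is bijective on $V_{\leq n}$ and zero on $D_j$ for all large $j$. The first assertion of Theorem 1.3 is therefore contained in \eqref{good}.

The difficulty in the converse is that (H) gives no information on the components of $f$ of bracket length greater than one. Iteration deals with them through any given degree, by Lemma 2.2(v), but it replaces the integer $N$ by an unbounded power of $N$. The next lemma removes these components at a bounded cost at the primes dividing $N$.

\begin{stmt}{Lemma 3.1}
Suppose that all products of $c+1$ elements of $\tilde H^*(X)$ vanish, where $c\geq1$. Let $N\geq1$ and $M=N\cdot c!$. For every self-map $f$ of $W$ and every $k$, there are an integer $q\geq1$ prime to $N$ and a self-map of $W$ which equals $Mqf_*$ through degree $k$.
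\end{stmt}

We postpone the proof and first deduce the theorem and its corollary.

\begin{prf}[Proof of Theorem 1.3]
Assume that $W$ satisfies (H), let $c$ be as in Lemma 3.1, and fix $n$. By Lemma 2.2(iv), and because self-maps preserve $D$, there are $f$, $N\geq1$ and $m\geq n$ such that $f=N\cdot1$ through degree $n$ and $f_*(D_j)=0$ for $j>m$.

For $k\geq m$ let $J_k$ be the set of integers $a$ for which some self-map $h$ equals $a\cdot1$ through degree $n$ and satisfies $(\tau\circ h)_{\leq k}\in\Q\Theta_k(B_m)$. Since $h\mapsto\tau\circ h$ is a group homomorphism, $J_k$ is a subgroup of $\Z$. It contains $N^{k-m}$, by Lemma 2.2(v) with $\varphi=\tau$.

On the other hand,
\[
\tau\circ f_*=\iota\circ f_*+\delta\circ f_*
\]
is approximable by Lemma 2.2(ii) and (iii). So the self-map of Lemma 3.1 shows that $MqN\in J_k$ for some $q$ prime to $N$. It follows that $MN\in J_k$. This integer does not depend on $k$, and Proposition 2.3 applies.
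\end{prf}

\begin{prf}[Proof of Corollary 1.4]
The towers $\{G_k\}$ of the pairs $(X,\Omega^rY)$ and $(\Sigma^rX,Y)$ differ only by a shift of indices. By \eqref{le}, $\Ph^{\infty}$ is trivial for one pair if and only if it is trivial for the other. Cup products in $\tilde H^*(\Sigma^rX)$ vanish, so Theorem 1.3 applies to $\Sigma^rX$.
\end{prf}

Lemma 3.1 is proved by defining maps on the James construction by words in free groups. This method is due to Cohen \cite{C}; see also Selick and Wu \cite{SW}.

\begin{prf}[Proof of Lemma 3.1]
Let $F_l$ be the free group on $x_1,\ldots,x_l$. For $I\subset\{1,\ldots,l\}$, let $d_I:F_l\to F_{|I|}$ kill the generators outside $I$ and renumber the others in order. Let $\mathcal C$ be the group of sequences $w=(w_l)\in\prod_lF_l$ with $d_Iw_l=w_{|I|}$ for all $l$ and $I$. If $b\in F_j$ is an iterated commutator in which every generator occurs (we allow $b=x_1$ for $j=1$), then the lexicographically ordered products
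\begin{equation}\label{jh}
w_l=\prod_{1\leq i_1<\cdots<i_j\leq l}b(x_{i_1},\ldots,x_{i_j})
\end{equation}
define an element of $\mathcal C$.

Let $\mathcal A$ be the free associative $\Q$-algebra on $t_1,\ldots,t_k$ modulo the monomials in which some variable occurs more than $c$ times. Its augmentation ideal $\mathcal A^+$ is nilpotent. The Magnus map $x_i\mapsto1+t_i$ sends $F_k$ to the uniquely divisible nilpotent group $1+\mathcal A^+$. The operators $d_I$ have evident analogues on $\mathcal A$. Put
\[
\varepsilon=\exp\Bigl(M\sum_{i=1}^k\log(1+t_i)\Bigr).
\]
We claim that $\varepsilon^q$ is the image of $w_k$ for some $w\in\mathcal C$ and some $q\geq1$ prime to $N$.

Let $\mathcal O\subset\Q$ be the ring of fractions with denominator prime to $N$. Let $P$ be the set of all elements of $1+\mathcal A^+$ having the property claimed for $\varepsilon$. As the isolator of a subgroup of a nilpotent group with respect to a set of primes, $P$ is a subgroup \cite{Ha}. It is closed under powers with exponents in $\mathcal O$, and its elements have coefficients in $\mathcal O$ by the binomial series.

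Let $U$ be the group of those $y\in1+\mathcal A^+$ for which $\log y$ lies in the Lie algebra generated by the $\log(1+t_i)$ and $d_Iy$ depends only on $|I|$. It contains $P$ and $\varepsilon$. The coefficients of $\varepsilon$ lie in $\mathcal O$, since $M\log(1+t_i)\in N\Z[t_i]$ and $N^s/s!\in\mathcal O$ for all $s$. So it suffices to show that every $y\in U$ with coefficients in $\mathcal O$ belongs to $P$.

Write $y=1+z+\cdots$, where $z$ is homogeneous of degree $r$ and the omitted terms have higher degree. We use descending induction on $r$. The two conditions defining $U$ show that $z$ is a Lie polynomial in the $t_i$ and that
\[
z=\sum_j\ \sum_{i_1<\cdots<i_j}z_j(t_{i_1},\ldots,t_{i_j}),
\]
where $z_j$ is the part of $z$ involving exactly the variables $t_1,\ldots,t_j$. Each multihomogeneous component of $\mathcal A$ is either zero or equal to that of the free algebra. Moreover the free Lie ring is an additive direct summand of the free associative ring (see \cite[Chapter 5]{MKS}). Hence $z_j$ is an $\mathcal O$-linear combination of Lie monomials of degree $r$ involving all $j$ variables. Each such monomial is the leading term of the corresponding commutator $b$. A product of $\mathcal O$-powers of the elements \eqref{jh} therefore gives $y'\in P$ with $y'=1+z+\cdots$. By induction $y'^{-1}y\in P$, and the claim follows.

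Let $\mathcal G$ be a topological group model of $\Omega W$, and let $E:X\to\mathcal G$ be adjoint to the identity. The element $w$ of the claim defines a map on the James construction,
\[
\eta:JX\to\mathcal G,\qquad\eta(y_1\cdots y_l)=w_l(Ey_1,\ldots,Ey_l).
\]
Let $\omega:X^k\to JX$ be the multiplication and $p_i:X^k\to X$ the projections. In the convolution algebra $\Hom(H_*(X^k),H_*(\mathcal G))$, the element $(Ep_i)_*-1$ has coefficients in $p_i^*\tilde H^*(X)$. By the hypothesis on products, $1+t_i\mapsto(Ep_i)_*$ defines a homomorphism from $\mathcal A$ to this algebra. Consequently
\[
(\log\eta_*)\circ\omega_*=Mq\sum_i(\log E_*)\circ(p_i)_*.
\]

Recall that $\log E_*$ is our inclusion $V\subset L(W)$. Let $\sigma:\tilde H_*(JX)\to V$ be the homology suspension, that is, the projection of the tensor algebra onto words of length one. On reduced homology $\sum_i(p_i)_*=\sigma\circ\omega_*$, and $\omega_*$ is onto in degrees $\leq k$. Hence $\log\eta_*=Mq\sigma$ in these degrees. If $f^{\flat}:X\to JX$ is adjoint to $f$, then $\sigma\circ f^{\flat}_*=f_*$. The adjoint of $\eta\circ f^{\flat}$ is the required self-map.
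\end{prf}

\section{Proof of Theorem 1.5 and Corollary 1.6}

\begin{prf}[Proof of Theorem 1.5]
We run the argument of Section 2 in $\Bbbk$-local spectra. A target is now a $1$-connected spectrum $Y$ whose homotopy groups are finitely generated $\Bbbk$-modules. The spaces $\Omega^{\infty}Y$ are the universal covers of the infinite loop spaces in the theorem. For a finite type domain $A$, we read $\Sigma A$ as the $\Bbbk$-localization of $\Sigma^{\infty}\Sigma A$. Then $W$ and $B$ are targets, and $[W,Y^{(k+1)}]=G_k(\Omega^{\infty}Y)$.

Put $L(Y)_j=\pi_{j+1}(Y)\otimes\Q$, with zero bracket. Then $L(\Sigma A)=\tilde H_*(A)$, and $[W,Y_{(0)}]$ is the additive group $\Hom(V,L(Y))$. Composition is bilinear, and $\gamma=\gamma_*$ for all $\gamma\in R(\Sigma A)$. The groups $G_k$, $I_k^l$, $\Gamma_k$ and $\Theta_k$ are finitely generated $\Bbbk$-modules. Properties (P1)--(P3) hold for such submodules of $R_k(Y)$, with a basis in place of Malcev coordinates.

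We replace integral homology by homology with coefficients in $\Bbbk$. The facts about $\Z$ used in Section 2 remain true for $\Bbbk$:
\begin{itemize}
\item a finitely generated module is countable and has finite torsion subgroup;
\item its quotient by any positive integer is finite;
\item its surjective endomorphisms are bijective;
\item no nonzero element of $\Bbbk$ is divisible by every $i!$.
\end{itemize}
With these replacements the proofs of 2.1--2.6 and of \eqref{good} apply as written. Hence, if $\Ph^{\infty}(X,\Omega^{\infty}Y)=*$ for all targets $Y$, then $W$ satisfies (H).

Conversely, assume (H) and fix $n$. By Lemma 2.2(iv) there are $f$, $N\geq1$ and $m\geq n$ such that $f=N\cdot1$ through degree $n$ and $f_*(D_j)=0$ for $j>m$. Now $\tau\circ f=\iota\circ f+\delta\circ f_*$ is approximable by Lemma 2.2(iii), and Proposition 2.3 applies.
\end{prf}

The congruence used for part (i) of the corollary generalizes \cite[Lemma 2.4]{I}.

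\begin{prf}[Proof of Corollary 1.6]
All maps in this proof other than $g$ are stable, and in (ii) they are $p$-local. Suppose that (H) holds. Then for any $d\geq1$ there is a self-map $f$ of $X$ which multiplies $V_{\leq2d}$ by some $N\geq1$ and kills $D_j$ for all large $j$. By Theorem 1.5 it suffices to derive a contradiction. Let $u$ generate $H^2(\CP;\Z)$, and let $\beta_j\in H_{2j}(\CP;\Z)$ be dual to $u^j$.

(i) Suppose that a map $\CP\to S^{2j}$, $j\geq1$, pulls the generator back to $bu^j$. The Steenrod operation $\mathcal P^j$ shows that $bu^{jp}\equiv0\pmod p$ for every odd prime $p$, so $b=0$. Thus $g_*\beta_j\in D$ for all $j\geq1$.

Choose $d\geq1$ and $x\in H^{2d}(X;\Z)$ with $g^*x=au^d$ and $a\neq0$, and take $f$ as above. The class $f^*x-Nx$ has finite order. For all large primes $p$ we therefore have, in mod $p$ cohomology,
\[
f^*(x^p)=f^*\mathcal P^dx=\mathcal P^d(Nx)=Nx^p.
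\]
Hence $\langle x^p,f_*g_*\beta_{dp}\rangle\equiv Na^p\not\equiv0\pmod p$ for all large $p$. This contradicts $f_*(D_{2dp})=0$.

(ii) We have $\tilde K(\CP;\Z_{(p)})=z\Z_{(p)}[[z]]$, where $\mathrm{ch}\,z=e^u-1$. No nonzero element $F(z)$ of this group has a Chern character which is a polynomial $Q(u)$. Otherwise $F(z)=Q(\log(1+z))$ with $Q(0)=0$, so $F$ vanishes at $\zeta-1$ for every $p$-power root of unity $\zeta$. But by the Weierstrass preparation theorem a nonzero power series over the $p$-adic integers has only finitely many zeros in the open unit disc.

Applying this to the pull-back of the Bott class, we see that every map $\CP\to S^{2j}$ is zero in reduced homology. So again $g_*\beta_j\in D$. Choose $\xi\in\tilde K(X)$ with $g^*\xi\neq0$, choose $d$ such that $u^d$ has a nonzero coefficient in $\mathrm{ch}\,g^*\xi$, and take $f$ as above. Then
\[
\mathrm{ch}(g^*f^*\xi)=\sum_{j\geq1}\langle\mathrm{ch}\,\xi,f_*g_*\beta_j\rangle u^j
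\]
is a nonzero polynomial, which is impossible.

For $K(\Z,2d)$ take $g=u^d$. For $BG$ let $g$ be induced by a circle subgroup. If a faithful unitary representation of $G$ has weights $a_i$ on the circle, then the pull-back of the associated bundle has $\mathrm{ch}_2=\frac12\sum_ia_i^2u^2\neq0$. So the hypotheses of both parts hold.
\end{prf}

\end{document}
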